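# Joint torsion is the tame symbol of the spectral cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad and Nest computed the joint torsion JT(K(h;X);f,g) when X is a Hilbert space, h, f, g are holomorphic near the Taylor spectrum of a commuting n-tuple, and h has exactly n−1 entries. We give a closed formula that holds whenever the joint torsion is defined, with no topology and no restriction on h. We deduce a formula for Banach space tuples and any number of functions, the Kaad–Nest conjecture on local joint torsion, and a formula for Toeplitz operators with H^∞ symbols in several variables. All these formulas extend to every degree of algebraic K-theory.

## 1. Introduction

Throughout, k is an algebraically closed field and complexes are bounded cochain complexes. For a chain map a of C, let K(a;C) be the cone

$$K(a;C)^j=C^{j+1}\oplus C^j,\qquad d(c',c)=(-dc',\,ac'+dc).$$

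For a commuting tuple a, iterating gives the Koszul complex K(a;C), with cohomology H(a;C). The tuple is *Fredholm on C* if H(a;C) is finite-dimensional. Its index is then the Euler characteristic.

If f and g commute and each is Fredholm on C, the *joint torsion* JT(C;f,g) ∈ k^× compares two trivialisations of the determinant line of H(f,g;C). We use the definition and signs of the arXiv version of [KN], recalled in §4. The *tame symbol* of nonzero series φ = αt^r+… and ψ = βt^s+… is

$$(\varphi,\psi)=(-1)^{rs}\alpha^s/\beta^r .$$

### Known results

Carey and Pincus [CP1, CP2] studied pairs of commuting Fredholm operators and related their determinant invariants to tame symbols. In particular, they expressed the joint torsion of two Toeplitz operators on the disc with H^∞ symbols as a product of tame symbols. Migler [M1, M2] treated almost commuting pairs. Kaad [K] defined joint torsion for commuting tuples on arbitrary vector spaces. He asked for a K-theoretic interpretation and for a formula on the polydisc.

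The strongest formula for tuples that I know is the main theorem of Kaad and Nest [KN]. Let A be a commuting n-tuple on a Hilbert space X. Let h = (h₁,…,h_{n−1}), f, g be holomorphic near Sp(A), and suppose that

$$Z=\{\lambda\in \mathrm{Sp}(A): h(\lambda)=0,\ f(\lambda)g(\lambda)=0\}$$

does not meet Sp_ess(A). Then

$$\mathrm{JT}(K(h;X);f,g)=\prod_{\lambda\in Z}c_\lambda(h;f,g)^{\mathrm{Ind}(A-\lambda)}. \tag{1}$$

Here c_λ is defined as a limit over perturbations of (h,f,g). Factors at boundary points of Sp(A) are read as 1.

Let X_λ be the localisation of X at the ideal 𝔭_λ of functions vanishing at λ. In the second remark of their introduction, Kaad and Nest conjecture that

$$\mathrm{JT}(K(h;X_\lambda);f,g)=c_\lambda(h;f,g)^{\mathrm{Ind}(A-\lambda)}. \tag{2}$$

### New results

Let Y be an irreducible analytic or formal germ of dimension m+1, on which (h₁,…,h_m,fg) has an isolated zero. Then Y∩{h=0} is a curve. Each branch γ of this curve has a normalisation with parameter t, on which f and g become nonzero series f_γ and g_γ.

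Let e(h;Y,γ) be the intersection multiplicity, that is, the Hilbert–Samuel multiplicity of (h) in the local ring of Y along γ. It equals 1 if m=0. Put

$$c(Y,h;f,g)=\prod_\gamma (f_\gamma,g_\gamma)^{e(h;Y,\gamma)} .$$

Now let A be a commuting n-tuple of bounded operators on a complex Banach space X. Off Sp_ess(A), the cohomology sheaves ℋ^i of the Koszul complex of A−w on X-valued holomorphic functions of w are coherent. The union of their supports is the spectrum (see §5). For an irreducible component Y of the germ of Sp(A) at such a point λ, localise at the prime ideal of Y and put

$$\mathrm{ind}_Y(A)=\sum_i(-1)^i\,\mathrm{length}\,(\mathcal H^i_\lambda)_Y .$$

**Theorem 1.** *Let m ≥ 0 be arbitrary, and let h = (h₁,…,h_m), f, g be holomorphic near Sp(A). Suppose Z∩Sp_ess(A) = ∅. Then Z is finite, and*

$$\mathrm{JT}(K(h;X);f,g)=\prod_{\lambda\in Z}\mathrm{JT}(K(h;X_\lambda);f,g),$$

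$$\mathrm{JT}(K(h;X_\lambda);f,g)=\prod_Y c(Y,h;f,g)^{\mathrm{ind}_Y(A)},$$

*where Y runs over the (m+1)-dimensional components of the germ of Sp(A) at λ. In particular:*

- *If m ≥ n, the joint torsion is 1.*
- *If m = n−1, then c_λ(h;f,g) = c((ℂⁿ,λ),h;f,g), and both (1) and the conjecture (2) hold on every Banach space.*

For m < n−1 the indices Ind(A−λ) no longer suffice. For example, take A = (T_w², T_w³) on H²(𝔻), with m=0, f=w₁ and g=2w₂. All these indices vanish, but the joint torsion is (t²,2t³) = 1/4.

Theorem 1 follows from a purely algebraic statement. Let R be any commutative unital k-algebra and X any complex of R-modules. A *point* of R is an ideal 𝔭 with R/𝔭 = k. A *chart* for X at 𝔭 is a tuple z = (z₁,…,z_n) in 𝔭 that is Fredholm on X_𝔭. Given a chart, put

$$S=k[[u_1,\dots,u_n]],\qquad \widehat X=K(z-u;\,X_{\mathfrak p}[[u]]),\qquad M^i=H^i(\widehat X),\qquad M=\bigoplus_i M^i .$$

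Let B ⊂ End_S(M) be the algebra generated by S and R. We show in §2 that M is finitely generated over S, and that B, if nonzero, is a complete Noetherian local ring. The scheme Spec B replaces the germ of the spectrum. For an irreducible component Y of Spec B, put

$$\mathrm{ind}_Y=\sum_i(-1)^i\,\mathrm{length}\,M^i_Y .$$

**Theorem 2.** *Let h ∈ R^m and f, g ∈ R, with (h,f) and (h,g) Fredholm on X. Let Σ be the finite set of points supporting H(h,fg;X). Then*

$$\mathrm{JT}(K(h;X);f,g)=\prod_{\mathfrak p\in\Sigma}\mathrm{JT}(K(h;X_{\mathfrak p});f,g).$$

*For each 𝔭 ∈ Σ and every chart at 𝔭,*

$$\mathrm{JT}(K(h;X_{\mathfrak p});f,g)=\prod_{\dim Y=m+1}c(Y,h;f,g)^{\mathrm{ind}_Y}.$$

A chart always exists, namely (h,fg). So the only hypothesis is the one needed to define the left side. Joint torsion is unchanged by extension of scalars, so taking k algebraically closed loses nothing.

The next theorem removes the requirement that the symbols extend past the boundary. For the Hardy space with n=1 it is the theorem of Carey and Pincus.

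**Theorem 3.** *Let X be the Bergman space of a bounded convex domain Ω ⊂ ℂⁿ, or the Hardy space of Ω = 𝔻ⁿ. Let h₁,…,h_{n−1}, f, g ∈ H^∞(Ω), with (h,f) and (h,g) Fredholm on X. Then (h,fg) has finitely many zeros λ in Ω, and*

$$\mathrm{JT}(K(h;X);f,g)=\prod_\lambda c((\mathbb C^n,\lambda),h;f,g).$$

Finally, let f₀,…,f_q be commuting chain maps, each Fredholm on C. In §7 we use the localisation sequence to define J_q(C;f₀,…,f_q) ∈ K_q(k).

**Theorem 4.** *J₀ is the index and J₁ is the joint torsion. For every q ≥ 0, the general product formulas of Theorems 1–3 hold for J_q. One replaces f, g by f₀,…,f_q, the product fg by f₀⋯f_q, and each tame symbol by Milnor's higher tame symbol.*

### Sources of the ideas

The complex X̂ is a standard model for derived completion [GM]. It is also a formal version of the sheaf model in [EP]. Multiplicities on the Fredholm spectrum go back to Carey and Pincus and to Levy [L]; see also [E]. The determinant of a complex and its divisor are classical [KM]. Defining symbols by K-theory boundary maps follows [MY, BGW].

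I claim no priority for the index case q=0 for Banach space tuples [L, EP, KN2], or for the case of a single pair of operators [CP1, CP2].

The proof of (1) in [KN] uses norm continuity of joint torsion, which is unavailable for X_λ. We instead show that joint torsion is multiplicative in exact sequences, and then reduce to the module k[[t]].

## 2. The formal spectrum

A finite-dimensional R-module is the direct sum of its localisations at finitely many points. The ideal 𝔭 acts nilpotently on the summand at 𝔭. Recall also that the entries of a tuple a annihilate H(a;C).

**Lemma 5.** *Let C be a complex of R-modules, 𝔭 a point, and a, b finite tuples in R.*

(a) *If a is Fredholm on C, so is (a,b). Also H(a;C_𝔭) = H(a;C)_𝔭.*

(b) *If H(a;C_𝔭) is finite-dimensional and nonzero, and b has entries in 𝔭, then H(b;C_𝔭) ≠ 0.*

(c) *An element F is Fredholm on C exactly when it has finite-dimensional kernel and cokernel on H(C). We have H(F;C) = 0 exactly when F is bijective on H(C). Each property holds for a product exactly when it holds for every factor.*

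*Proof.* Parts (a) and (c) follow from the long exact sequence of a cone and exactness of localisation. In (b), b₁ is nilpotent on H(a;C_𝔭), so H(b₁,a;C_𝔭) is finite-dimensional and nonzero. Repeating this gives H(b,a;C_𝔭) ≠ 0. Hence K(b;C_𝔭) is not acyclic. ∎

**Lemma 6.** *Let z be a chart for X at 𝔭.*

(a) *X̂ is homotopy equivalent over S to a finite free complex L = (H(z;X_𝔭)⊗S, d) with d ≡ 0 mod (u). In particular, M is finitely generated.*

(b) *If M ≠ 0, then B is a complete Noetherian local ring with maximal ideal (u,𝔭)B and residue field k.*

(c) *If a tuple a is Fredholm on X_𝔭, the inclusion of constants X_𝔭 → X̂ induces an isomorphism H(a;X_𝔭) ≅ H(a;X̂).*

*Proof.* (a) Split K(z;X_𝔭) over k as H⊕D′⊕D. Here H represents the cohomology, and the differential maps D′ isomorphically onto D. Let d be the differential of X̂. The map

$$H[[u]]\oplus D'[[u]]\oplus D'[[u]]\to\widehat X,\qquad (x_1,x_2,x_3)\mapsto x_1+x_2+dx_3$$

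is bijective modulo u. It is therefore bijective, by a geometric series.

Thus N = D′[[u]]⊕d(D′[[u]]) is a contractible subcomplex with graded complement H[[u]] = H⊗S. The projection X̂ → L := X̂/N is a homotopy equivalence. The differential of L vanishes modulo u.

(b) The algebra B is commutative and finite over S, so it suffices to determine its maximal ideals. Such an ideal 𝔫 contains u. Since M is faithful and finitely generated, M/𝔫M ≠ 0.

This module is a quotient of M/uM, a finite-dimensional R_𝔭-module on which 𝔭 acts nilpotently. So 𝔫 contains the image of 𝔭. As B/(u,𝔭)B is spanned by 1, the claim follows.

(c) Put E = K(a;X_𝔭). We must show that E → Ê is a quasi-isomorphism. The functor E ↦ Ê is exact and preserves acyclicity. Since H(E) is finite-dimensional, truncations and composition series reduce us to E = R/𝔭 = k. The map is then k → K(−u;S), which is a quasi-isomorphism. ∎

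## 3. Reduction to branches

Fix F ∈ R. Let J assign an element of an abelian group to each complex of R-modules on which F is Fredholm. Call J *admissible* if:

- **(J1)** J is additive on short exact sequences of such complexes.
- **(J2)** J(C) = 0 whenever H(F;C) = 0.
- **(J3)** J(V) = 0 for every finite-dimensional module V.

Applying (J1) and (J2) to cones gives two consequences. First, J(C[1]) = −J(C). Second, J(C) = J(C′) whenever an R-linear chain map C → C′ induces an isomorphism on H(F;·).

**Proposition 7.** *Let h ∈ R^m, let (h,F) be Fredholm on X, and let Σ be the support of H(h,F;X). For 𝔭 ∈ Σ choose any chart. Then B/(h,F) is finite-dimensional, and every admissible J satisfies*

$$J(K(h;X))=\sum_{\mathfrak p\in\Sigma}J(K(h;X_{\mathfrak p})),$$

$$J(K(h;X_{\mathfrak p}))=\sum_{\dim Y=m+1}\ \sum_\gamma \mathrm{ind}_Y\; e(h;Y,\gamma)\,J(k[[t]]_\gamma).$$

*Here k[[t]]_γ is the normalisation of the branch γ, viewed as an R-module.*

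*Proof.* The map X → ⊕_{𝔭∈Σ} X_𝔭 induces an isomorphism on H(h,F;·). This gives the first formula.

Fix 𝔭 ∈ Σ. It contains h and F. By Lemma 6(c), H(h,F;X̂) is finite-dimensional and nonzero, so M ≠ 0. Also J(K(h;X_𝔭)) = J(K(h;X̂)).

*Step 1: B/(h,F) is finite-dimensional.* Otherwise some non-maximal prime 𝔮 of B contains h and F. Localise X̂ at the preimage of 𝔮 in R⊗S. Its cohomology becomes M_𝔮, which is nonzero because M is faithful.

Let i be maximal with M^i_𝔮 ≠ 0. By Nakayama's lemma,

$$H^i(h,F;\widehat X)_{\mathfrak q}=M^i_{\mathfrak q}/(h,F)M^i_{\mathfrak q}\neq0 .$$

This is impossible, since a finite-dimensional module is supported only at maximal ideals.

It follows that dim B ≤ m+1 and dim B/(h) ≤ 1. Moreover, (h,F) is Fredholm on every finitely generated B-module, and F is Fredholm on every finitely generated B/(h)-module. Filtering by truncations twice gives

$$J(K(h;\widehat X))=\sum_i(-1)^iJ(K(h;M^i))=\sum_{i,j}(-1)^{i+j}J(H^j(h;M^i)). \tag{3}$$

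*Step 2: modules on the curve.* Let W be a finitely generated B/(h)-module. It has a filtration whose factors are k or B/γ, where γ ⊃ (h) is prime and dim B/γ = 1. The factor B/γ occurs length(W_γ) times.

The normalisation of the complete one-dimensional domain B/γ is finite over it and isomorphic to k[[t]]. The quotient k[[t]]/(B/γ) is finite-dimensional. By (J1) and (J3),

$$J(W)=\sum_\gamma \mathrm{length}(W_\gamma)\,J(k[[t]]_\gamma). \tag{4}$$

*Step 3: multiplicities.* Fix γ. The function

$$N\mapsto\sum_j(-1)^j\,\mathrm{length}\,H^j(h;N)_\gamma$$

is additive on finitely generated B-modules. Take N = B/𝔮 with 𝔮 prime. The value is 0 unless 𝔮 ⊂ γ.

If 𝔮 ⊂ γ, we apply Serre's theorem [BH, Theorem 4.7.6]. The value is the multiplicity of (h) in (B/𝔮)_γ when this ring has dimension m, and it is 0 when the dimension is smaller. Complete local domains are catenary, so dim (B/𝔮)_γ = dim B/𝔮 − 1.

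Hence only the components Y of dimension m+1 contribute. Each occurs length(M^i_Y) times in a prime filtration of M^i. Substituting (4) into (3) now proves the second formula. ∎

## 4. Joint torsion is admissible

### 4.1 The definition

Let φ be a chain map of a complex E with finite-dimensional cohomology W. Put V = H(φ;E), and write ± for even and odd parts. The cone gives exact sequences

$$0\to\operatorname{coker}\varphi^\pm\xrightarrow{\,i\,}V^\pm\xrightarrow{\,p\,}\ker\varphi^\mp\to0 .$$

Choose complements of ker φ^± and of im φ^± in W^±, and a complement of ker p in V^±. Let σ₁^±, σ₂^± and σ^± be nonzero top exterior vectors of these three complements. Let c^± and ν^± be the rank and nullity of φ^± on W^±.

The torsion isomorphism of [KN, §2] sends (φσ₁⁺∧σ₂⁺)⊗(φσ₁⁻∧σ₂⁻)* to

$$(-1)^\mu\,\xi\otimes(i\sigma_2^+\wedge\sigma^+)\otimes(i\sigma_2^-\wedge\sigma^-)^*,\qquad \xi=(p\sigma^-\wedge\sigma_1^+)\otimes(p\sigma^+\wedge\sigma_1^-)^*,$$

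where

$$\mu=\nu^+(c^++c^-)+c^-(\nu^++\nu^-)+\nu^+(\nu^++\nu^-)+\nu^- .$$

This map has the form ξ ↦ ξ⊗ρ(φ), with ρ(φ) ∈ det V⁺⊗(det V⁻)*. By definition,

$$\mathrm{JT}(C;f,g)=\rho\big(g\text{ on }K(f;C)\big)\big/\rho\big(f\text{ on }K(g;C)\big).$$

The two iterated cones are identified by (c₁,c₂,c₃,c₄) ↦ (−c₁,c₃,c₂,c₄).

We first rewrite ρ. Choose isomorphisms θ^± from ker φ^± onto the chosen complements of im φ^±. Let φ_θ^± be the automorphism of W^± that equals θ^± on the kernel and φ^± on its chosen complement. The splittings of V^± give an isomorphism

$$\eta=\theta^+\oplus(\theta^-)^{-1}:\ V^-=\ker\varphi^+\oplus\operatorname{coker}\varphi^-\longrightarrow\operatorname{coker}\varphi^+\oplus\ker\varphi^-=V^+ .$$

Then

$$\rho(\varphi)=(-1)^{\dim V^+}\,\frac{\det\varphi_\theta^-}{\det\varphi_\theta^+}\,\det\eta . \tag{5}$$

To check this, take σ₂^± = θ^± pσ^∓. Formula (5) follows from dim V⁺ = ν⁺+ν⁻ and the three identities

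$$\varphi\sigma_1^\pm\wedge\sigma_2^\pm=(-1)^{c^\pm\nu^\pm}\det\varphi^\pm_\theta\cdot p\sigma^\mp\wedge\sigma_1^\pm,$$

$$\det\eta=(-1)^{\nu^+\nu^-}(i\sigma_2^+\wedge\sigma^+)\otimes(i\sigma_2^-\wedge\sigma^-)^*,$$

$$\mu\equiv c^+\nu^++c^-\nu^-+\nu^+\nu^-+\nu^++\nu^- \pmod 2 .$$

By (5), JT is multiplicative on direct sums. By naturality, it is unchanged by a chain map that intertwines the pairs (f,g) and induces isomorphisms on H(f;·) and H(g;·). It equals 1 when both of these groups vanish.

### 4.2 One variable

For a contractible finite free complex N with contraction κ, put

$$\tau(N)=\det(d+\kappa:N^-\to N^+)\in\det N^+\otimes(\det N^-)^* .$$

This classical torsion is independent of κ [Co, §15]. It commutes with base change and is multiplicative on direct sums.

Let N be a finite free complex with torsion cohomology over a discrete valuation ring with uniformiser v. We form τ(N) over the fraction field. By Smith normal form, N is a direct sum of blocks e ↦ v^r e′, with e in some degree j−1 and e′ in degree j. Such a block contributes v^r to τ if j is even, and v^{−r} if j is odd. Therefore

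$$\operatorname{ord}\tau(N)=\sum_j(-1)^j\,\mathrm{length}\,H^j(N). \tag{6}$$

Write lc for the coefficient of the lowest-order term of a Laurent series.

**Lemma 8.** *Let N be such a complex over k[[v]], with d ≡ 0 mod v. Identify H(v;N) with V = N/vN by (c′,c) ↦ c mod v. Then*

$$\rho(v\text{ on }N)=(-1)^{\dim V^++\operatorname{ord}\tau(N)}\operatorname{lc}\tau(N).$$

*Proof.* Both sides are natural and multiplicative on direct sums. So consider one block, with r ≥ 1. Its cohomology has basis e′, ve′, …, v^{r−1}e′.

The class e ∈ V is represented by the cycle (−v^{r−1}e′, e). Hence p(e) = −v^{r−1}e′. Choose θ(−v^{r−1}e′) = e′. Then φ_θ is a cyclic shift with one sign changed, and its determinant is (−1)^r.

If j is even, η sends e to e′ and τ(N) = v^r det η. If j is odd, η sends e′ to e and τ(N) = v^{−r} det η. In both cases (5) gives ρ = (−1)^{1+r} det η, as required. ∎

### 4.3 Two variables

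Let S = k[[u,v]]. Put x = a+u and y = b+v, where a, b ∈ k and ab = 0. For an irreducible P ∈ S not dividing xy, let (x,y)_P be the tame symbol on the normalisation of S/(P). For a complex L with finitely generated torsion cohomology, put

$$\chi_P(L)=\sum_j(-1)^j\,\mathrm{length}\,H^j(L)_{(P)} .$$

**Proposition 9.** *Let L be a finite free S-complex with d ≡ 0 mod (u,v), on which x and y are each Fredholm. Then H(L) is torsion and*

$$\mathrm{JT}(L;x,y)=\prod_{P\,\nmid\, xy}(x,y)_P^{\chi_P(L)},$$

*where P runs over irreducible elements up to units.*

*Proof.* If a=0, then K(x;L) → L/uL is a quasi-isomorphism. So L/uL becomes acyclic over k((v)), and L_{(u)} is contractible by Nakayama's lemma. Likewise L_{(v)} is contractible if b=0. In particular, H(L) is torsion.

Choose a basis of L, and let Δ(u,v) ∈ Frac(S)^× be the torsion τ(L). Since S is factorial, (6) gives

$$\Delta=\text{unit}\cdot\prod_{P\,\nmid\, xy}P^{\chi_P(L)} . \tag{7}$$

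If a=0, base change gives τ(L/uL) = Δ(0,v). If b=0, it gives τ(L/vL) = Δ(u,0).

*Case a = 0 ≠ b.* Here y is a unit, and its only eigenvalue on H(L/uL) is b. By (5) and (6),

$$\mathrm{JT}(L;x,y)=b^{-\operatorname{ord}\Delta(0,v)} .$$

For each P in (7) we have ord P(0,v) = dim S/(P,u) = ord_t u. Hence b^{−ord P(0,v)} = (x,y)_P, and the result follows. The case b = 0 ≠ a is symmetric.

*Case a = b = 0.* Both iterated cones map quasi-isomorphically to V = L/(u,v)L by reducing their last component. The identification of the two cones fixes that component. Apply Lemma 8 to L/uL and to L/vL. The signs (−1)^{dim V⁺} cancel, leaving

$$\mathrm{JT}(L;u,v)=\frac{\operatorname{lc}\Delta(0,-v)}{\operatorname{lc}\Delta(-u,0)} . \tag{8}$$

The right side is multiplicative in Δ and equals 1 on units. By (7), it remains to evaluate it on an irreducible P not dividing uv.

We may take P to be a Weierstrass polynomial in v. On the normalisation, write u = αt^r+… and v = βt^s+…. Then P is the minimal polynomial of the generator v of the degree r extension k((t))/k((u)). With Nm the norm of this extension,

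$$P(0,v)=v^r,\qquad P(u,0)=(-1)^r\,\mathrm{Nm}(v).$$

Use the basis 1, t, …, t^{r−1} of k[[t]] over k[[u]]. A unit ε has Nm(ε) ≡ ε(0)^r mod u. In the expansion of t^r, the coefficient of 1 is α^{−1}u+O(u²). So Nm(t) = (−1)^{r−1}α^{−1}u+O(u²). Hence

$$\operatorname{lc}P(0,-v)=(-1)^r,\qquad \operatorname{lc}P(-u,0)=(-1)^{r+rs}\beta^r\alpha^{-s}.$$

The quotient is (−1)^{rs}α^s/β^r = (u,v)_P. ∎

### 4.4 Proof of Theorem 2

**Proposition 10.** *JT(·;f,g) is admissible for F = fg. For nonzero f, g ∈ k[[t]], we have JT(k[[t]];f,g) = (f,g).*

*Proof.* Joint torsion depends only on the actions of f and g. So we may take R to be the polynomial ring on these two elements.

Let 𝔭 = (f−a, g−b), with ab=0. The pair (f−a, g−b) is a chart for every complex C on which fg is Fredholm. Form Ĉ and L as in Lemma 6. We claim that x and y are Fredholm on L and that

$$\mathrm{JT}(C_{\mathfrak p};f,g)=\mathrm{JT}(L;x,y). \tag{9}$$

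Put Q = K(f−x, g−y; C_𝔭[u,v]) and consider

$$C_{\mathfrak p}\xleftarrow{\ \epsilon\ }Q\xrightarrow{\ \iota\ }\widehat C\longrightarrow L .$$

The augmentation ε substitutes f−a for u and g−b for v. It is the usual Koszul resolution, and it intertwines (x,y) with (f,g). The inclusion ι and the last map commute with x and y. The last map is a homotopy equivalence.

The inclusion of constants C_𝔭 → Q is a section of ε, so it is a quasi-isomorphism. By Lemma 6(c), f and g therefore act bijectively on the cohomology of the cone of ι. This cone is itself a Koszul complex of (f−x, g−y). So x and y act on its cohomology as f and g do.

Thus ι induces isomorphisms on H(x;·) and H(y;·). The invariance noted in §4.1 proves (9).

The map C → ⊕C_𝔭, with 𝔭 ranging over the support of H(fg;C), induces isomorphisms on H(f;·) and H(g;·). At the other points with ab=0, we have L=0. Using (9), Proposition 9 and multiplicativity on direct sums, we get

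$$\mathrm{JT}(C;f,g)=\prod_{ab=0}\ \prod_{P\,\nmid\, xy}(x,y)_P^{\chi_P(\widehat C)} .$$

Each functor C ↦ Ĉ is exact and each χ_P is additive, which proves (J1). Property (J2) was noted in §4.1. If C is finite-dimensional, so is H(Ĉ), by Lemma 6(c) with the empty tuple. Then every χ_P vanishes, which proves (J3).

Now let C = k[[t]]. If f and g are both units, both sides of the asserted equality are 1. Otherwise put a = f(0) and b = g(0). The substitution u = f−a, v = g−b makes k[[t]] a finite S-module, whose annihilator is a height one prime (P).

Let k[[t′]] ⊂ k[[t]] be the normalisation of S/(P). The degree of this extension is e = ord_t t′, and it equals χ_P(k[[t]]). Apply Proposition 9 to a minimal free resolution of k[[t]]. This gives JT = (x,y)_P^e.

Passing from t′ to t multiplies both orders by e. Since e² ≡ e mod 2, this raises the tame symbol to the power e. Hence JT = (f,g). ∎

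Theorem 2 is now Proposition 7 applied to J = JT. ∎

## 5. Banach spaces: proof of Theorem 1

Let R = 𝒪(Sp A), with coordinate functions w, and put F = fg. We use three standard results.

- **(S1)** Taylor's functional calculus makes X an R-module. For every tuple φ in R, Sp(φ(A)) = φ(Sp A) and Sp_ess(φ(A)) = φ(Sp_ess A). See [T] and [EP, §§2.5–2.6].
- **(S2)** Near any λ ∉ Sp_ess(A), there is a holomorphic family L(w) of finite-dimensional complexes, with holomorphic chain maps L(w) → K(A−w;X). These are quasi-isomorphisms pointwise and on sheaves of holomorphic sections [EP, §9.4].
- **(S3)** Prime ideals of ℂ{u} generate prime ideals of ℂ[[u]] [N, §§44–45]. By flatness, completion therefore preserves irreducible components, dimensions, generic lengths and the multiplicities e(h;Y,γ).

By (S1), the hypothesis says that (h,F) is Fredholm on X. By (S2), the sheaves ℋ^i are coherent and have the stated supports. We now identify the data in Theorem 2.

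*Step 1: Σ = {𝔭_λ : λ ∈ Z}.* Suppose a tuple a is Fredholm on X and H(a;X)_𝔭 ≠ 0. Let χ be the character with kernel 𝔭. For every φ ∈ R, Lemma 5(b) gives

$$H(w-\chi(w),\,\varphi-\chi(\varphi);X)\neq0 .$$

By (S1), the point (χ(w),χ(φ)) lies on the graph of φ over Sp(A). Hence 𝔭 = 𝔭_λ with λ = χ(w) ∈ Sp(A). Taking a = (h,F) proves one inclusion.

Conversely, let λ ∈ Z. Then H(w−λ;X) is finite-dimensional and nonzero. By the previous paragraph, its support is {𝔭_λ}. Therefore

$$H(w-\lambda;X)=H(w-\lambda;X_\lambda). \tag{10}$$

So w−λ is a chart at 𝔭_λ, and Lemma 5(b) gives 𝔭_λ ∈ Σ. We use this chart from now on.

*Step 2: R acts on M through Taylor expansion at λ.* Let φ ∈ R, and let ψ be φ minus its Taylor polynomial of degree less than N. We claim that ψ ∈ (w−λ)^N R_{𝔭_λ}.

Let U be the component containing λ of the domain of φ. Its envelope of holomorphy is a Stein Riemann domain π: Ũ → ℂⁿ, to which ψ extends [H, §5.4]. Choose c ∈ 𝒪(Ũ) with c(λ) = 1 that vanishes to order N at the other points of the discrete set π^{−1}(λ).

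Locally, cψ lies in the ideal generated by the monomials (π−λ)^α with |α| = N. By Cartan's Theorem B, it lies in this ideal globally. Restricting to U and extending by zero to the other components proves the claim.

On M, the element w_j−λ_j acts as u_j. So φ minus its Taylor series maps M into ⋂_N (u)^N M, which is zero. In particular, B = S/Ann M.

*Step 3: M^i is the completion of ℋ^i_λ.* Taylor expansion of the maps in (S2) gives an S-linear chain map L_λ⊗_{𝒪_λ}S → X̂. By (10), it is a quasi-isomorphism modulo u. Both complexes are homotopy equivalent to finite free ones. Nakayama's lemma then shows that the map is a quasi-isomorphism.

Thus M^i = ℋ^i_λ⊗_{𝒪_λ}S. By (S3) and Step 2, the components, branches, multiplicities and series in Theorem 2 agree with their analytic counterparts. This proves the two general formulas of Theorem 1.

*Step 4: the special cases.* If m ≥ n, there is no component of dimension m+1, so the joint torsion is 1.

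Let m = n−1. By (S2),

$$\mathrm{Ind}(A-\lambda)=\sum_i(-1)^i\dim L^i=\sum_i(-1)^i\operatorname{rank}\mathcal H^i_\lambda .$$

If λ is not interior to Sp(A), this number is 0 and there is no n-dimensional component. Both sides of (2) are then 1.

If λ is interior, the only component is Y = (ℂⁿ,λ), and ind_Y(A) = Ind(A−λ). The local joint torsion is therefore

$$c((\mathbb C^n,\lambda),h;f,g)^{\mathrm{Ind}(A-\lambda)} .$$

It remains to identify c_λ. In [KN, §5], c_λ(h;f,g) is shown to equal the joint torsion for the tuple λ+ε(T_{w₁},…,T_{w_n}) on H²(𝔻ⁿ), for small ε > 0. This tuple has Z = {λ} and index 1 at λ. The formula just proved gives c_λ(h;f,g) = c((ℂⁿ,λ),h;f,g). Both (1) and (2) follow. ∎

## 6. Bounded symbols: proof of Theorem 3

Let R = H^∞(Ω) and F = fg. For λ ∈ Ω, the cohomology H(w−λ;X) is one-dimensional and lies in degree 0, where evaluation at λ identifies it with ℂ. See [EP, §8.1] for the Bergman space and [Cu] for the Hardy space.

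Let 𝔭 ∈ Σ have character χ, and put λ = χ(w). Suppose λ ∉ Ω. By convexity, there is a complex affine function ℓ with ℓ(λ) = 0 and Re ℓ < 0 on Ω.

The function ω = (1−ℓ)^{−1} lies in R and satisfies χ(ω) = 1. We have |ω| < 1 on Ω, and in the Hardy case also almost everywhere on the torus. By dominated convergence, ω^N → 0 strongly on X.

The differentials of K(h,F;X) have closed range, since its cohomology is finite-dimensional. So ω^N → 0 on H(h,F;X). But ω has the eigenvalue χ(ω) = 1 there, a contradiction. Hence λ ∈ Ω.

By Lemma 5(b), H(w−λ;X)_𝔭 ≠ 0. Since R acts on this line by evaluation at λ, we get 𝔭 = 𝔭_λ. Conversely, Lemma 5(b) shows that 𝔭_λ ∈ Σ for every zero λ ∈ Ω of (h,F). In particular, there are finitely many such zeros.

Use the chart w−λ. By Lemma 6(a), M = M⁰ is free of rank one over S. The map

$$\sum_\alpha x_\alpha u^\alpha\longmapsto\sum_\alpha x_\alpha(\lambda+u)\,u^\alpha$$

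induces an S-linear surjection M⁰ → S, which must be an isomorphism. It carries the action of each φ ∈ R to multiplication by its Taylor series. Thus B = S, and its single component has ind_Y = 1. Theorem 2 and (S3) finish the proof. ∎

## 7. Higher symbols: proof of Theorem 4

We use Waldhausen's additivity theorem and the natural localisation sequence

$$K_{q+1}(\Lambda[T^{-1}])\xrightarrow{\ \partial\ }K_q(\Lambda\text{ on }T)\longrightarrow K_q(\Lambda);$$

see [TT] or [W, Chapter V, §§1–2]. The middle term is the K-theory of bounded complexes of finitely generated projective Λ-modules that become acyclic when T is inverted.

For Λ = k[[t]] and T = t, forgetting the module structure identifies the middle term with K_q(k). On symbols, ∂ is then Milnor's higher tame symbol [W, Chapter V, §6]. We fix the sign of ∂ in each degree so that, for units ε_j of k[[t]],

$$\partial\{\varepsilon_1,\dots,\varepsilon_q,t\}=\{\varepsilon_1(0),\dots,\varepsilon_q(0)\},\qquad \partial\{\varepsilon_0,\dots,\varepsilon_q\}=0 .$$

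For q=0 this is the order of vanishing. For q=1 it is the tame symbol of §1.

**Definition of J_q.** Take Λ = k[T₀,…,T_q] and T = T₀⋯T_q. Let T_j act on C as f_j, and put F = f₀⋯f_q.

Let P be a bounded complex of finitely generated projective Λ-modules that becomes acyclic when T is inverted. Some power T^N is null-homotopic on P. So P is a direct summand of K(T^N;P), and P⊗_Λ C is a direct summand of P⊗_Λ K(F^N;C). It therefore has finite-dimensional cohomology.

Complexes of vector spaces with finite-dimensional cohomology, of cardinality below a fixed bound, have the same K-theory as k. We can thus define

$$J_q(C;f_0,\dots,f_q)=(-\otimes_\Lambda C)_*\,\partial\{T_0,\dots,T_q\}\in K_q(k).$$

**J_q is admissible.**

- A short exact sequence of complexes C gives a short exact sequence of exact functors −⊗_Λ C. The additivity theorem proves (J1).
- If H(F;C) = 0, the argument above shows that every P⊗_Λ C is acyclic. This proves (J2).
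- If C is finite-dimensional, the functor extends to all perfect Λ-complexes. The induced map then factors through K_q(Λ), so it kills the image of ∂. This proves (J3).

**Value on a branch.** Let C = k[[t]], with all f_j nonzero series. The maps Λ → k[[t]] and Λ[T^{−1}] → k((t)) induce a map of localisation sequences. Hence

$$J_q(k[[t]];f_0,\dots,f_q)=\partial\{f_0,\dots,f_q\}.$$

Proposition 7 now gives the analogue of Theorem 2:

$$J_q(K(h;X);f_0,\dots,f_q)=\sum_{\mathfrak p\in\Sigma}\ \sum_{\dim Y=m+1}\ \sum_\gamma \mathrm{ind}_Y\;e(h;Y,\gamma)\;\partial\{f_{0,\gamma},\dots,f_{q,\gamma}\}.$$

The summand at 𝔭 is J_q(K(h;X_𝔭);f₀,…,f_q). The identifications of Σ, B and ind_Y in §§5–6 used only that (h,F) is Fredholm. So the analogues of Theorems 1 and 3 follow.

Finally, the index is admissible and takes the value ord f on k[[t]]. By Proposition 10, joint torsion is admissible and takes the value (f,g). Proposition 7 with m=0 shows that an admissible invariant is determined by these values. Hence J₀ is the index and J₁ = JT. ∎

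Every symbol in K_q(ℂ) occurs as such an invariant. For nonzero constants a_j, the formula gives J_q(H²(𝔻);a₁,…,a_q,w) = {a₁,…,a_q}.
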